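\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{main}{\bf Theorem}
\newtheorem{theorem}[equation]{\bf Theorem}
\newtheorem{lemma}[equation]{\bf Lemma}
\newtheorem{proposition}[equation]{\bf Proposition}
\newtheorem{corollary}[equation]{\bf Corollary}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\norm}{\trianglelefteq}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ol}{\overline}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\hyp}{\mathfrak{hyp}}
\newcommand{\foc}{\mathfrak{foc}}

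\title{Recognition and extensions of the Benson-Solomon fusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Benson-Solomon fusion system, essential subgroup, strongly closed
subgroup, extension}
\subjclass[2020]{Primary 20D20, Secondary 20D05}

\begin{document}
\begin{abstract}
Henke and Lynd classified the almost simple extensions of the Benson-Solomon
fusion systems. We show that, for $q\equiv\pm1\pmod 8$, the Sylow subgroup of
such an extension supports exactly two saturated fusion systems without
nontrivial normal $2$-subgroups: the extension itself, and a system coming
from $PGSp_6$. It follows that, in any saturated $2$-fusion system, a minimal
strongly closed subgroup isomorphic to a Sylow $2$-subgroup of $\Spin_7(q)$
supports a normal Benson-Solomon subsystem. For every odd $q$, we also classify
the extensions of $\F_{\Sol}(q)$ by an arbitrary saturated fusion system, and we
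show that they all split.
\end{abstract}
\maketitle

\section{Introduction}

The Benson-Solomon systems $\F_{\Sol}(q)$ are conjectured to be the only simple
exotic fusion systems at the prime $2$. They go back to Solomon \cite{Sol74} and
Benson \cite{Ben98}, and their existence was established in
\cite{LO02,LO05,AC10}. Fix an odd prime power $q$, put $l=v_2(q^2-1)-3$ and
$q_l=5^{2^l}$, and let $P$ be a Sylow $2$-subgroup of $\Spin_7(q)$. Then
$\F_{\Sol}(q)\cong\F_{\Sol}(q_l)$ is a fusion system over $P$ with one class of
involutions.

Henke and Lynd \cite[Theorems~3.10, 4.3]{HL} proved that $\Out(\F_{\Sol}(q))$ is
cyclic of order $2^l$ and is generated by a field automorphism. They also proved
that for each $A\leq\Out(\F_{\Sol}(q))$ there is, up to isomorphism, a unique
saturated fusion system $\F_A$ with $F^*(\F_A)=\F_{\Sol}(q)$ that induces $A$,
and that its Sylow subgroup is $P\rtimes A$. Their classification makes two
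assumptions: a normal Benson-Solomon subsystem is given in advance, and its
centralizer is trivial. Our aim is to remove both. The first theorem assumes
only the isomorphism type of the Sylow subgroup and the absence of normal
$2$-subgroups.

\begin{main}\label{T:one}
Assume $l\geq1$, and let $A\leq\Out(\F_{\Sol}(q))$. Up to isomorphism, there are
exactly two saturated fusion systems $\F$ over $P\rtimes A$ with $O_2(\F)=1$.
They are $\F_A$ and the $2$-fusion system of $PGSp_6(q_l)\rtimes A$, where $A$
acts by field automorphisms. In particular, $\F_{\Sol}(q)$ is the only reduced
fusion system over $P$.
\end{main}

In the second theorem, the Sylow subgroup is arbitrary.

\begin{main}\label{T:two}
Let $l\geq0$, and let $\F$ be a saturated fusion system over a finite $2$-group
$S$ in which $P$ is a minimal nontrivial strongly closed subgroup. Then
\begin{enumerate}
\item[(a)] $\F$ has a unique normal subsystem $\F_0$ over $P$, and either
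$\F_0\cong\F_{\Sol}(q)$, or $l=0$ and $\F_0$ is the $2$-fusion system of $Co_3$;
\item[(b)] if $\F_0\cong\F_{\Sol}(q)$, then the quotient morphism $\F\to\F/P$ has
a section. In particular, $S$ splits over $P$.
\end{enumerate}
Moreover, let $\D$ be any saturated fusion system over a finite $2$-group $D$,
and let $\chi\colon D\to\Out(\F_{\Sol}(q))$ be a homomorphism which is trivial on
$\hyp(\D)$. Then, up to isomorphism, there is a unique $\F$ as in \textup{(b)}
with $\F/P\cong\D$ and with outer action $\chi$. Every $\F$ as in \textup{(b)}
arises in this way.
\end{main}

The hypothesis of Theorem~\ref{T:two} holds whenever $\F_{\Sol}(q)\norm\F$. The
almost simple extensions are those for which $\chi$ is injective, and we use
\cite{HL} for that case. An explicit model for $\F$ is given in
Theorem~\ref{T:ext}.

The closest earlier result on recognition is due to Burrell, Gautam, Lynd, and
van Beek \cite{BGLvB}, whose computer-assisted classification of the reduced
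indecomposable fusion systems on groups of order $2^{10}$ covers $P$ when $l=0$.
Their result is the fusion-theoretic counterpart of \cite{Sol74}. We quote it
for the case $l=0$ of Theorem~\ref{T:two}(a), and nothing else here depends on a
computer. Theorem~\ref{T:one} fails for $l=0$ because of $Co_3$, and we do not
classify the nonreduced systems in that case. The larger Benson-Solomon systems
occur in the classification theorems of \cite{AscQ,AscW,HL22}. Those theorems
assume a distinguished family of quaternion subgroups or a prescribed component
in an involution centralizer, and we use none of them. The general strategy of
listing the possible essential subgroups follows Oliver and Ventura \cite{OV09}
and Oliver \cite{Oli16}.

Section~\ref{S:back} collects background and describes $P$. In
Section~\ref{S:ess} we determine the essential subgroups, not containing the
torus, of an arbitrary saturated fusion system over $P\rtimes A$.
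Theorem~\ref{T:one} is proved in Section~\ref{S:rec}, and Theorem~\ref{T:two} in
Section~\ref{S:ext}. Maps act on the left, and $c_g(x)=gxg^{-1}$.

\section{Fusion systems and the Sylow subgroup}\label{S:back}

\subsection{Background on fusion systems}
Our general reference is \cite{AKO}. Let $\F$ be a saturated fusion system over
a finite $2$-group $S$. We often use the following elementary fact: if
$X,D\leq S$, if $X$ normalizes $D$, and if $N_D(X)\leq X$, then $D\leq X$.

\subsubsection{Essential subgroups}\label{SS:ess}
For $X<S$ fully normalized, let $H_X$ be generated by those members of
$\Aut_\F(X)$ which extend in $\F$ to a larger subgroup. Either $H_X=\Aut_\F(X)$,
or $X$ is essential and $H_X/\Inn(X)$ is strongly embedded in $\Out_\F(X)$
\cite[Proposition~I.3.3]{AKO}. By downward induction, $\F$ is generated by
$\Aut_\F(S)$ together with, for each essential $X$, any set of automorphisms
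which generates $\Aut_\F(X)$ jointly with $H_X$.

If $X$ is essential, then $C_S(X)\leq X$ and $\Out_\F(X)$ acts faithfully on
$X/\Phi(X)$. Call $g\in N_S(X)$ a \emph{transvection} if $[X/\Phi(X),g]$ has
order $2$. By \cite[Proposition~3.3]{OV09},
\begin{equation}\label{E:transv}
\text{if $N_S(X)$ contains a transvection, then $|N_S(X):X|=2$.}
\end{equation}

\subsubsection{Subsystems of $2$-power index}\label{SS:index}
If $\hyp(\F)\leq S^*\leq S$, there is a unique saturated subsystem of $2$-power
index over $S^*$. It is generated by $\Inn(S^*)$ and the $\F$-automorphisms of
odd order of subgroups of $S^*$, and it is normal if $S^*\norm S$
\cite[Theorem~I.7.4]{AKO}. It is the only saturated subsystem $\F^*$ of $\F$
over $S^*$ with $O^2(\F^*)=O^2(\F)$ \cite[Theorem~1]{Hen13}.

\subsubsection{Quotients}\label{SS:quot}
If $C$ is strongly closed, then $\F/C$ is saturated and $S\to S/C$ induces a
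morphism $\F\to\F/C$; see \cite[\S II.5]{AKO}. For $C\leq X\leq S$, each member
of $\Aut_{\F/C}(X/C)$ of odd order lifts to a member of $\Aut_\F(X)$ of odd
order.

\subsection{The Sylow subgroup}\label{SS:sylow}
Put $n=2^{l+2}$. Let $\widehat R=\gen{c,j}$ be generalized quaternion of order
$4n$, where $c$ has order $2n$, $j$ inverts $c$, and $j^2=c^n=-1$. Put $a=c^2$,
$i=c^{n/2}$, and $R=\gen{a,j}$. By \cite[\S2]{LO02} (see also \cite[\S2]{LS}), we
may take $P=P_0\rtimes\gen\tau$, where
\[
P_0=\{(x,y,w)\in\widehat R^3\mid xR=yR=wR\}/\gen{(-1,-1,-1)}
\]
and the involution $\tau$ interchanges the first two coordinates. Thus
$|P|=16n^3$. The field automorphism $\psi$ has order $2^l$, centralizes $\tau$,
and acts in each coordinate by $c\mapsto c^5$, $j\mapsto j$. We regard $A$ as a
subgroup of $\gen\psi$. \emph{From here to the end of Section~\ref{S:rec}, we
put $S=P\rtimes A$.}

Write $[x,y,w]$ for elements of $P_0$, and call a coordinate \emph{toral} if it
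lies in $\gen c$. For $m=1,2,3$, let $a_m$, $i_m$, $j_m$, $z_m$, and $R_m$ be the
copies of $a$, $i$, $j$, $-1$, and $R$ in the $m$th coordinate. Put
\begin{gather*}
z=z_3=z_1z_2,\qquad e=i_1i_2i_3,\qquad C_m=\gen{a_m},\qquad
I=\gen{i_1,i_2,i_3},\\
Z=\gen z,\qquad U=\gen{z_1,z_2},\qquad E=U\gen e.
\end{gather*}
The elements of $P_0$ with three toral coordinates form a subgroup
$T\cong(\mathbb Z/n)^3$ with $\Omega_1(T)=E$. It is the only subgroup of $P$ of
its isomorphism type \cite[Lemma~4.9(c)]{AC10}. The following facts can be read
off from the definitions.
\begin{enumerate}
\item[(P1)] $C_S(T)=T$, $Z(S)=Z$, and $S/T=(P/T)\times A$. The images of
$j_1,j_2,\tau$ generate a dihedral group of order $8$, and the image of $j_3$
generates a direct complement to it in $P/T$. The element $j_1j_2j_3$ inverts
$T$, and $A$ acts on $T$ by power maps $t\mapsto t^r$ with $r\equiv1\pmod4$.
Also $[S,S]\leq T\gen{j_1j_2}$ and $C_S(I)=TA$.
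\item[(P2)] $C_3$ and $R_3$ are normal in $S$. The subgroup $S_0:=C_S(U)=P_0A$
normalizes $C_1$ and $C_2$, and the other elements of $S$ interchange them.
\item[(P3)] If $\{m,r,s\}=\{1,2,3\}$, then $C_r\cap C_m=1$ and
$C_rC_s\cap C_m=\gen{z_m}$.
\item[(P4)] If $y\in P_0$ has a nontoral $m$th coordinate and $y^2=z_m$, then
$y\in R_mU$. All coordinates of an involution in $P_0-U$ have order $4$.
\end{enumerate}

\begin{lemma}\label{L:P}
\begin{enumerate}
\item[(a)] $\Aut(P)$ is a $2$-group, and $P$ is generated by involutions.
\item[(b)] If $V\leq P$ is elementary abelian of order $16$, then $C_P(V)=V$.
\end{enumerate}
\end{lemma}
\begin{proof}
The subgroups $T$, $E$, $U=[E,P]$, and $Z$ are characteristic in $P$. So an
automorphism of odd order centralizes $E$, hence $T$, and hence $P$, because
$C_P(T)=T$. The involutions $\tau$, $e$, $j_me$, and $[cj,cj,cj]$ generate $P$.

In (b), $V_0=(V\cap P_0)U$ is elementary abelian of order at least $16$. Choose
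$v,w\in V_0$ independent modulo $U$. By (P4), they generate a copy of $Q_8$ in
each coordinate. An element of $P_0$ which centralizes $v$ and $w$ acts on these
generators with the same signs in all three coordinates. After multiplication by
an element of $\gen{v,w}$, it centralizes each $Q_8$, and so lies in $U$. Thus
$C_{P_0}(V_0)=V_0$ has order $16$. If $V\leq P_0$, we are done. Otherwise $V$
does not centralize $U$, so $C_{P_0}(V)=V\cap P_0$, and again $C_P(V)=V$.
\end{proof}

\section{Essential subgroups}\label{S:ess}

\emph{In Sections~\ref{S:ess} and~\ref{S:rec}, we assume $l\geq1$, and $\F$ is a
saturated fusion system over $S=P\rtimes A$.}

\medskip

As $n\geq8$, the element $\zeta=c^{n/4}$ of order $8$ lies in $\gen a$. Let
$\zeta_m\in C_m$ be its copies, and put
\[
h_\pm=\zeta_1\zeta_2^{\pm1},\qquad k_\pm=h_\pm^2=i_1i_2^{\pm1},\qquad
S_1=T\gen{\tau,j_1j_2,j_3}A.
\]
Then $h_+h_-=i_1$, $k_+k_-=z_1$, and $k_\pm^2=z$. The subgroup $S_1$ has index
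$2$ in $S$ and normalizes $\gen{h_+}$ and $\gen{h_-}$. The other elements of $S$
interchange these two subgroups.

Let $\Q_m$ be the set of subgroups of $R_mU$ which are isomorphic to $Q_8$ and
contain $i_m$. We also need the two quaternion groups
\[
Q_0=\gen{k_-,\,z_1\tau}\qquad\text{and}\qquad Q_0^*=\gen{k_-,\,i_3\tau}.
\]

\begin{lemma}\label{L:quad}
Let $I\leq B\leq T$, and let $B'\leq S$ be abelian. Suppose that $B$ and $B'$
normalize each other. Then $B'\leq S_0$, and $B'$ centralizes $i_m$ whenever
$\zeta_m\in B$. If $B=T$ and $|B'|=|T|$, then $B'=T$.
\end{lemma}
\begin{proof}
Each $y\in B'$ centralizes $[B,y]\leq B'$. Suppose $y\notin S_0$. Then $[i_1,y]$
generates $\gen{k_+}$ or $\gen{k_-}$. If $y\in S_1$, then $y$ inverts this
commutator, and otherwise $y$ does not normalize the group it generates. So
$y\in S_0$. If $y$ inverts $i_m$, then it inverts $[\zeta_m,y]=i_m^{\pm1}$, and
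so $\zeta_m\notin B$.

In the last case, $B'\leq C_S(I)=TA$. Let $A^*$ be the image of $B'$ in $A$. Then
$T\cap B'$ has index $|A^*|$ in $T$ and is centralized by $A^*$. As
$|T:C_T(A^*)|=|A^*|^3$, we get $A^*=1$.
\end{proof}

\subsection{Dihedral pairs}
Fix an essential subgroup $X$ with $T\nleq X$, and put $B=X\cap T$. A
\emph{dihedral pair} $(g,\theta)$ consists of an element $g\in N_T(X)-X$ with
$g^2\in X$, and an automorphism $1\neq\theta\in\Aut_\F(X)$ of odd order whose
class in $\Out_\F(X)$ is inverted by $c_g$.

Such elements $g$ exist, since $N_T(X)\nleq X$. Given $g$ and
$\alpha\in\Aut_\F(X)-H_X$, strong embedding shows that the classes of $c_g$ and
$\alpha c_g\alpha^{-1}$ generate a dihedral group of twice odd order. Hence there
is a dihedral pair $(g,\theta)$ such that $\theta^{-1}\alpha$ centralizes the
class of $c_g$, and so lies in $H_X$. Thus, for each $g$,
\begin{equation}\label{E:gen}
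\Aut_\F(X)=\gen{H_X,\ \theta\mid (g,\theta)\text{ is a dihedral pair}}.
\end{equation}
When a dihedral pair is fixed, \emph{a prime denotes the image under $\theta$},
and we put
\[
Y=[X,\theta],\qquad B_0=B\cap B'=T\cap B'.
\]
By coprime action, $X=YC_X(\theta)$, $Y=[Y,\theta]$, and $\gen\theta$ is faithful
on $Y$.

\begin{lemma}\label{L:pair}
Let $(g,\theta)$ be a dihedral pair.
\begin{enumerate}
\item[(a)] $[B,B']\leq B_0\norm X$, and $\theta$ centralizes $B_0$. In
particular, if $b\in B$ and $b'\in T$, then $b'=b$.
\item[(b)] If $[X,g]\leq M\leq B$ and $M\norm X$, then $MM'$ is
$\theta$-invariant and contains $Y$.
\item[(c)] $[\,[X,g]',g\,]\nleq\Phi(X)$. In particular, $B'\nleq TA$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\gamma=\theta c_g\theta^{-1}$ and $G=\Inn(X)\gen{c_g,\gamma}$, so that
$\theta\in G$. Both $c_g$ and $\gamma$ centralize the normal subgroup $B_0$ of
$X$, and both centralize $X/MM'$. So $G$ acts on each of these as a $2$-group,
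and $\theta$ acts trivially. This gives (a) and (b).

Put $V=X/\Phi(X)$. If $g$ centralizes $[V,\gamma]$, then $c_g$ and $\gamma$
stabilize the series $1\leq[V,\gamma]\leq[V,\gamma][V,g]\leq V$. Then $\theta$
centralizes $V$, which is false. This proves the first part of (c). The second
follows because $[X,g]\leq B$ and $[TA,g]\leq\gen{g^4}\leq\Phi(X)$.
\end{proof}

\begin{lemma}\label{L:cyclic}
Let $(g,\theta)$ be a dihedral pair such that $C=[X,g]$ is cyclic. Then
$C\nleq\Phi(X)$, $|N_S(X):X|=2$, and $\theta$ has order $3$.
\begin{enumerate}
\item[(a)] If $|C|=2$, then $X=C_S(y)$ for some involution $y$.
\item[(b)] Suppose $X$ normalizes $\gen g$ and $|g|\geq8$. Then $|g|=8$ and
$Y=\gen{g^2,y}\cong Q_8$ for some $y$. Moreover, $X=YC_S(Y)$, and $\theta$
centralizes $C_S(Y)$. If $D\leq S$ is normalized by $X$ and $D\cap Y\leq Z(Y)$,
then $D\leq X$ and $[D,Y]\leq Z(Y)$.
\end{enumerate}
\end{lemma}
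\begin{proof}
As $g$ acts nontrivially on $X/\Phi(X)$, it is a transvection, and
$N_S(X)=X\gen g$ by \eqref{E:transv}. Let $y$ generate $C'$. By
Lemma~\ref{L:pair}, $[y,g]\notin\Phi(X)$, and $\theta$ acts faithfully on the
$2$-generator group $CC'\geq Y$. So $\theta$ has order $3$ and $Y=CC'$.

In (a), $y\in Z(X)$ and $g$ does not centralize $y$. So the normalizer of $X$ in
$C_S(y)$ is $X$, and $C_S(y)=X$.

In (b), $[y,g]\in\gen{g^2}-\gen{g^4}$. So $C=\gen{g^2}$, and $y$ acts on $\gen g$
by a power congruent to $-1$ modulo $4$. Then $[y,g^2]$ generates $\gen{g^4}$ and
lies in $C\cap C'$, so it is centralized by $y$. Hence $g^8=1$ and $Y\cong Q_8$.
A $2$-element of $\Aut(Q_8)\cong\operatorname{Sym}(4)$ which commutes with an
element of order $3$ is trivial. So $C_X(\theta)$ centralizes $Y$, and
$X=YC_X(Y)$. Also $[C_X(Y),\theta]\leq Z(Y)$, so $\theta$ centralizes $C_X(Y)$.

The element $g$ induces an outer automorphism of $Y$. So $N_S(X)$ normalizes $Y$,
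and $X$ consists of the elements of $N_S(X)$ which induce inner automorphisms.
For $D$ as in (b), $[N_D(X),Y]\leq D\cap Y\leq Z(Y)$. Hence $N_D(X)\leq X$, so
$D\leq X$. This applies in particular to $D=C_S(Y)$.
\end{proof}

\subsection{The essential subgroups not containing the torus}

\begin{proposition}\label{P:ess}
Let $X$ be essential with $T\nleq X$, and let $(g,\theta)$ be a dihedral pair.
Then $N_S(X)=X\gen g$, $\theta$ has order $3$, and $Y=[X,\theta]$ satisfies
$C_S(Y)\leq C_X(\theta)$. Moreover, one of the following holds.
\begin{enumerate}
\item[(a)] $Y\in\Q_m$ for some $m$, and $X=YC_S(Y)$.
\item[(b)] $Y=Y_1Y_2$, where $Y_m\in\Q_m$ is $\theta$-invariant for $m=1,2$.
\item[(c)] $Y$ is $S$-conjugate to $Q_0$ or $Q_0^*$, and $X=YC_S(Y)\leq S_1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Once $|N_S(X):X|=2$ is known, the possible $\theta$ do not depend on $g$. So we
may choose $g$ as convenient. Write $u=z_1$.

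\smallskip\noindent\emph{Step 1: If $X\leq S_0$, then $I\leq X$.}
Here $U\leq C_S(X)\leq X$, so $I$ normalizes $X$ and $[X,i_m]\leq\gen{z_m}$.
Suppose $i_m\notin X$. By Lemma~\ref{L:cyclic}, $X=C_S(y)$, $z_m\notin\Phi(X)$,
and $|I:C_I(y)|=2$. Hence $[I,y]=\gen{z_m}$, and $y$ centralizes the other two
generators $i_r$, $i_s$ of $I$. Then $z_m=(i_ri_s)^2\in\Phi(X)$, a contradiction.

\smallskip\noindent\emph{Step 2: If $X\nleq S_0$, then $U\gen{i_3,k_+}\leq X$,
and $z'=z$ for every dihedral pair.}
We have $[X,u]=Z\leq X$. Suppose $u\notin X$. By Lemma~\ref{L:cyclic},
$z\notin\Phi(X)$ and $X=C_S(y)$ for an involution $y$, which lies outside $S_0$.
But $y$ centralizes $i_1\cdot yi_1y^{-1}$, whose square is $z$. So $U\leq X$ and
$z\in[X,X]$. As $[X,i_3]\leq Z\leq\Phi(X)$, also $i_3\in X$.

Take any dihedral pair. If $B'\nleq S_0$, then $z\in[U,B']\leq B_0$. If
$B'\leq S_0$, then $z'=(i_3')^2$ lies in $TA$ and in $[X,X]\leq P$, so it lies in
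$T$. In both cases, $z'=z$ by Lemma~\ref{L:pair}(a). Consequently,
\begin{equation}\label{E:uprime}
[X,u']=Z.
\end{equation}

Suppose $k_+\notin X$. As $[S,k_+]\leq U$, we can take $g=k_+$. By
Lemma~\ref{L:pair}(c), $[u',k_+]\notin Z$, so $u'\notin S_1$. By (P1), an
involution of $S/T$ outside $S_1/T$ commutes with no element outside $S_0/T$.
This contradicts \eqref{E:uprime}.

\smallskip\noindent\emph{Step 3: If $X\nleq S_0$ and $X\nleq S_1$, then
$I\leq X$.}
Suppose not. Then $i_1\notin X$. As $[S,i_1]\leq U\gen{k_+}$, we can take
$g=i_1$. Choose $x\in X-S_1$. Then $[k_+,x]\in uZ$, so $U\leq[X,X]$. Hence $g$ is
a transvection, $N_S(X)=X\gen g$, and $k_+\notin\Phi(X)$. By
Lemma~\ref{L:pair}(c),
\begin{equation}\label{E:kprime}
[k_+',g]\notin\Phi(X).
\end{equation}
Since $[S_0,g]\leq U$, this gives $k_+'\notin S_0$. As $k_+'$ commutes with $u'$,
we have $u'\neq u$, and so $u'\notin T$. But $u'\in[X,X]\leq T\gen{j_1j_2}$. So
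the first two coordinates of $u'$ are nontoral, and the third is $\pm i$ by (P4).

Thus $X$ and $R_3$ centralize $u'$ modulo $Z$, while $g$ does not. It follows
that $N_{R_3}(X)\leq X$, and so $R_3\leq X$. In particular, $i_3\in\Phi(X)$, and
therefore $e=k_+i_3\notin\Phi(X)$. The normal subgroups $R_3$ and $U'\gen{k_+'}$
of $X$ meet in $Z$, so $k_+'$ centralizes $R_3/Z$.

Let $S_2=R_1R_2R_3\gen\tau A$, the centralizer in $S$ of $R_3/\Phi(R_3)$. Then
$k_+'\in S_2$, and the automorphism of $R_3$ induced by $k_+'$ commutes with
those induced by $S_2$. If $k_+'\in P$, then $k_+'$ acts on $R_3$ as a power of
$i_3$, and this automorphism is central in $\Aut(R_3)$. However,
$[k_+',x']\in u'Z$ acts nontrivially on $R_3$. So $x'\notin S_2$ and
$k_+'\notin P$. In particular, $A\neq1$.

Let $f$ be the involution in $A$. It acts on $T$ by $t\mapsto t^{1+n/2}$, so
$[S_2,f]\leq U$ and $[x',f]\in eU$. Hence $[S,f]\leq E\leq X$, and $f$ normalizes
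$X$. But $f\notin X$ since $e\notin\Phi(X)$, and $f\notin gX$ by
\eqref{E:kprime}. This is a contradiction.

\smallskip\noindent\emph{Step 4: If $I\nleq X$, then \textup{(c)} holds.}
By Steps 1--3, $X\leq S_1$, $k_\pm\in X$, and $h_+h_-=i_1\notin X$. Both $h_+$
and $h_-$ normalize $X$. After conjugating by $j_2$ if necessary, we may assume
$h_-\notin X$. Lemma~\ref{L:cyclic}(b), with $g=h_-$, gives $Y=\gen{k_-,y}$ and
$X=YC_S(Y)$.

The subgroup $D=\gen{a_3,[c,c,c]}$ is normal in $S_1$ and meets $Y$ in $Z$. So
$[D,y]\leq Z$. On the cyclic group $D/C_3$ of order $n$, the element $j_1j_2$
acts by inversion, $\tau$ and $j_3$ act trivially, and $A$ acts faithfully by
powers congruent to $1$ modulo $4$. Hence $y\in T\gen{\tau,j_3}$. Since
$[C_3,y]\leq Z$ and $y\notin T$, we have $y\in T\tau$.

Write $y=[x_1,x_2,w]\tau$. Then $z=y^2=[x_1x_2,x_1x_2,w^2]$. So either
$x_1x_2=-1$ and $w=\pm1$, or $x_1x_2=1$ and $w=\pm i$. In both cases
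$x_1\in\gen a$, and conjugation by an element of $C_1$ carries $Y$ to $Q_0$ or
$Q_0^*$.

\smallskip\noindent\emph{Step 5: If $I\leq X$, and $X$ normalizes some $C_m$ not
contained in $X$, then \textup{(a)} holds.}
Let $g$ generate the smallest subgroup of $C_m$ not contained in $X$.
Lemma~\ref{L:cyclic}(b) applies and gives $Y=\gen{i_m,y}$ with $y^2=z_m$. Let
$\{m,r,s\}=\{1,2,3\}$. Then $X$ normalizes $C_rC_s$, which meets $Y$ in
$\gen{z_m}$, so $[C_rC_s,y]\leq\gen{z_m}$. Hence $y$ does not interchange $C_r$
and $C_s$, and by (P3) it centralizes both. So $y\in Tj_m$, and $Y\in\Q_m$ by
(P4).

\smallskip\noindent\emph{Step 6: In the remaining case, \textup{(b)} holds.}
Now $I\leq X$, and $X$ contains each $C_m$ that it normalizes. In particular,
$C_3\leq X$. Take any dihedral pair. By Lemma~\ref{L:quad}, $B'$ lies in $S_0$
and centralizes $i_m$ whenever $C_m\leq X$. By Lemma~\ref{L:pair}(c), $B'$ does
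not centralize $I$. So $X\nleq S_0$, and some element of $B'$ inverts $i_1$ or
$i_2$. Then $z_1$ or $z_2$ lies in $[B,B']\leq B_0$. As $B_0\norm X$, it follows
that $U\leq B_0$. Thus $\theta$ centralizes $U$ and normalizes $X_0=X\cap S_0$.

Let $m\in\{1,2\}$. Then $i_m'\in X_0$ and $[X_0,i_m']\leq\gen{z_m}$. By (P3),
$i_m'$ centralizes $C_3$ and $i_{3-m}$. So $i_m'\in T\gen{j_m}$. If $i_m'\in T$,
then the normal subgroup $B_0$ of $X$ contains $i_m$, hence both $i_1$ and $i_2$,
and $B'$ centralizes $I$. So $i_m'\in Tj_m$, and $Y_m:=\gen{i_m,i_m'}\in\Q_m$ by
(P4). Note that $X_0$ normalizes $\gen{i_m}$ and $\gen{i_m'}$, and so induces
inner automorphisms on $Y_m$.

The element $h_+\in S_0$ induces an outer automorphism on each $Y_m$, so
$h_+\notin X$. It normalizes $X$, since $[S,h_+]\leq M:=\gen{i_1,i_2}$. As
$X\nleq S_0$, the group $\Phi(X)$ contains $U\gen{k_+}$, which has index $2$ in
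$M$. So $h_+$ is a transvection, $N_S(X)=X\gen{h_+}$, and we may take $g=h_+$.
By Lemma~\ref{L:pair}(b), $Y\leq MM'=Y_1Y_2$.

Write $\theta^{-1}=c_g\theta c_g^{-1}c_x$ with $x\in X$. Then $x\in X_0$, because
$\theta$ and $g$ centralize $U$. So $\theta^{-1}(i_m)=c_g(i_m')^{\pm1}\in Y_m$,
and $Y_m$ is $\theta$-invariant. As $\theta$ acts nontrivially on each $Y_m$, it
has order $3$, and $Y=Y_1Y_2$. Finally, the elements of $N_S(X)$ which centralize
$Y$ lie in $X_0\gen{h_+}$, and hence in $X_0$. So $C_S(Y)\leq X$. Since
$[C_S(Y),\theta]\leq Z(Y)=U$, the automorphism $\theta$ centralizes $C_S(Y)$.
\end{proof}

We call the automorphisms $\theta$ in Proposition~\ref{P:ess} the
\emph{generators} of $\F$ of types (a), (b), and (c). All of them fix $z$, and
those of types (a) and (b) centralize $U$.

\begin{corollary}\label{C:gen}
$\F$ is generated by $N_\F(T)$ and its generators of types \textup{(a)},
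\textup{(b)}, and \textup{(c)}. Moreover, $\foc(\F)\leq P$. In particular, $P$
is strongly closed and $T$ is weakly closed.
\end{corollary}
\begin{proof}
If $T\leq X\leq S$, then $T$ is characteristic in $X$ by Lemma~\ref{L:quad}. So
the first assertion follows from \S\ref{SS:ess} and \eqref{E:gen}. The
determinant on $T$ gives a homomorphism $S\to(\mathbb Z/n)^\times/\{\pm1\}$ with
kernel $P$, and this is preserved by $N_\F(T)$. Each generator $\theta$ satisfies
$[X,\theta]\leq P$. So $\foc(\F)\leq P$.
\end{proof}

\section{Recognition}\label{S:rec}

Assume from now on that $O_2(\F)=1$. Since $T$ is abelian and weakly closed,
Burnside's fusion argument shows that
\begin{equation}\label{E:burnside}
\text{every $\F$-morphism between subgroups of $T$ extends to $\Aut_\F(T)$.}
\end{equation}

\subsection{The normalizer of the torus}
By the model theorem \cite[Theorem~III.5.10]{AKO}, $N_\F(T)=\F_S(N)$ for a finite
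group $N$ with Sylow subgroup $S$ such that $T\norm N$ and $C_N(T)=T$. Put
$W=N/T\leq\Aut(T)$, and let $\ol W$ be its image in $GL(E)\cong GL_3(2)$. The
image of $S$ is a Sylow $2$-subgroup of $GL(E)$. As $Z$ is not normal in $\F$,
Corollary~\ref{C:gen} shows that $\ol W$ moves $z$. Hence
\[
\ol W=GL(E)\qquad\text{or}\qquad\ol W=N_{GL(E)}(U).
\]
The kernel of $W\to\ol W$ is a normal $2$-subgroup, so it is the group
$\Lambda=\gen{-1}\times A$ of scalars in $S/T$. The determinant is injective on
$\Lambda$. Also $\det W=\det(S/T)=\det\Lambda$, since $(\mathbb Z/n)^\times$ is a
$2$-group. Thus $W=\Lambda\times W^+$, where $W^+=W\cap SL(T)\cong\ol W$.

In both cases, $C_N(U)=S_0$, and $N$ contains an element $\rho$ which permutes
$z_1,z_2,z_3$ cyclically. Now $Tj_m$ is the only element of $S_0/T$ with
determinant $-1$ and with commutator $\gen{z_m}$ on $E$. So $\rho$ permutes the
cosets $Tj_m$ cyclically. It then does the same to the groups $C_m=[T,j_m]$, to
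the groups $R_mU$ by (P4), and to the sets $\Q_m$.

The set $\Q_3$ consists of two $T$-conjugacy classes, represented by
\[
Q=\gen{i_3,j_3}\qquad\text{and}\qquad Q^*=\gen{i_3,z_1j_3}.
\]

\begin{lemma}\label{L:N}
\begin{enumerate}
\item[(a)] Up to an automorphism of $S$, the system $\F_S(N)$ is determined by
$\ol W$.
\item[(b)] Some automorphism of $N$ normalizes $S$ and interchanges $Q$ and
$Q^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N_1$ and $N_2$ be two such groups with the same $\ol W$. The kernel $K$ of
$SL(T)\to GL(E)$ has a normal series with factors $\mathfrak{sl}_3(\mathbb F_2)$.
This is the Steinberg module of $GL_3(2)$, so it is projective over $\ol W$ and
has trivial first cohomology. Hence $\gamma W_1^+\gamma^{-1}=W_2^+$ for some
$\gamma\in K$. Both $W_1^+$ and $W_2^+$ contain $(S/T)\cap SL(T)$ and embed in
$GL(E)$. So $\gamma$ centralizes $(S/T)\cap SL(T)$, and hence all of $S/T$.

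We have $S=TJ$ and $T\cap J=U$, where $J=\gen{j_1,j_2,j_3,\tau}A$. As $\gamma$
centralizes $U$, the map $tx\mapsto\gamma(t)x$, for $t\in T$ and $x\in J$, is an
automorphism of $S$. Using it, we may assume $W_1=W_2=W$. The classes of $N_1$
and $N_2$ in $H^2(W,T)$ have the same restriction to the Sylow subgroup $S/T$, so
they are equal. An equivalence of extensions $N_1\to N_2$ maps $S$ onto $S$, and
(a) follows.

For (b), recall that $H^1(GL(E),E)\neq0$, and let $\kappa$ be a cocycle which is
not a coboundary. The corresponding affine action of $GL_3(2)$ on the eight
points of $E$ has no fixed point. As $GL_3(2)$ has no proper subgroup of index
less than $7$, this action is transitive. Its point stabilizers have odd order,
so involutions have no fixed points. Inflating $\kappa$ to $N$, we get
\[
\kappa(j_3)\in C_E(j_3)-[E,j_3]=U-Z.
\]
The automorphism $x\mapsto\kappa(x)x$ of $N$ centralizes $T$ and has the required
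properties.
\end{proof}

\subsection{Active quaternion subgroups}
Call a subgroup $Y\cong Q_8$ of $S$ \emph{active} if $\F$ contains an
automorphism of $YC_S(Y)$ of order $3$ which normalizes $Y$ and centralizes
$C_S(Y)$. In that case $\F$ contains all such automorphisms, because one of them
and $\Inn(Y)$ generate the subgroup $\operatorname{Alt}(4)$ of $\Aut(Y)$. For a
generator of type (a) or (c), the group $Y$ is active.

\begin{lemma}\label{L:extend}
Let $X\leq S$, and let $\theta\in\Aut(X)$ have odd order. Assume that
$Y=[X,\theta]\leq P$ and that $\theta$ centralizes $C_X(Y)$. Let
$Y\leq X_0\leq X$, where $X_0\cap P$ contains an elementary abelian group of
order $16$. If $\theta|_{X_0}$ is in $\F$, then so is $\theta$.
\end{lemma}
\begin{proof}
By induction on $|X:X_0|$, we may assume $X_0\norm X$. Transporting the situation
by an $\F$-morphism defined on $N_S(X_0)$, we may also assume that $X_0$ is fully
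normalized. Then $\theta|_{X_0}$ extends to a morphism $\phi\colon X\to S$ in
$\F$. For $x\in X$, the element $\phi(x)\theta(x)^{-1}$ centralizes $X_0$, and it
lies in $P$ by Corollary~\ref{C:gen}. So it lies in $Z(X_0)$ by
Lemma~\ref{L:P}(b).

Thus $\delta=\theta^{-1}\phi$ is an automorphism of $X$ which is trivial on $X_0$
and on $X/X_0$. It has $2$-power order and is given by a cocycle
$X/X_0\to Z(X_0)$. As $\theta$ centralizes $X/X_0$ and $Z(X_0)\leq C_X(Y)$, it
commutes with $\delta$. So $\theta$ is a power of $\phi$.
\end{proof}

If $Y_m\in\Q_m$ and $y_m\in Y_m-T$ for $m=1,2,3$, then $Y_1Y_2Y_3$ contains the
elementary abelian group $E\gen{y_1y_2y_3}$ of order $16$. This verifies the rank
hypothesis whenever we apply Lemma~\ref{L:extend}.

\begin{lemma}\label{L:active}
\begin{enumerate}
\item[(a)] Let $\theta$ be an automorphism of the form described in
Proposition~\textup{\ref{P:ess}(b)}. Then $\theta$ is in $\F$ if and only if
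$Y_1$ and $Y_2$ are active.
\item[(b)] $\rho$ permutes the active members of $\Q_1\cup\Q_2\cup\Q_3$.
\item[(c)] $Q$ and $Q^*$ are not both active.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $X_0=Y_1Y_2R_3$, and note that $\theta$ centralizes $R_3$. If $Y_1$ and $Y_2$
are active, then $\theta|_{X_0}$ is a product of two $\F$-automorphisms, and
$\theta$ is in $\F$ by Lemma~\ref{L:extend}. Conversely, let $\theta$ be in $\F$.
The commutator of $\theta|_{X_0}$ with $c_{\zeta_1}$ centralizes $Y_2R_3$ and has
order $3$ on $Y_1/Z(Y_1)$. So $Y_1$ is active by Lemma~\ref{L:extend}, and
similarly so is $Y_2$.

Part (b) follows by conjugating an automorphism of $YC_{S_0}(Y)$ by $\rho$, and
then applying Lemma~\ref{L:extend}.

If $Q$ and $Q^*$ are both active, then $\F$ contains morphisms which centralize
$R_1R_2$ and send $i_3$ to $j_3$ and to $z_1j_3$, respectively. Hence it contains
the automorphism of $I$ which fixes $i_1$ and $i_2$ and sends $i_3$ to $z_1i_3$.
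By \eqref{E:burnside}, this is induced by an element of $C_N(U)=S_0$. But $S_0$
normalizes $\gen{i_3}$.
\end{proof}

\begin{lemma}\label{L:A5}
Let $\gen{s,y}$ and $\gen{t,w}$ be active subgroups with center $Z$. Suppose that
$[s,t]=[s,w]=[t,y]=1$ and $[y,w]=z$, and let $V$ be their product. Then $\F$
contains automorphisms $\alpha$ and $\beta$ of $VC_S(V)$, both trivial on
$C_S(V)$, such that
\[
\alpha(st)\in stZ,\qquad\alpha(s)\in ytwZ,\qquad\beta(s)\in tZ.
\]
\end{lemma}
\begin{proof}
The group $V$ is extraspecial of order $32$. Exactly five nontrivial cosets of
$Z$ in $V$ consist of involutions, namely those of
\[
p_0=st,\quad p_1=yt,\quad p_2=syt,\quad p_3=sw,\quad p_4=stw.
\]
The automorphism of order $3$ attached to $\gen{s,y}$ fixes $t$ and $sw$, so it
induces a $3$-cycle on the indices $0,1,2$. The one attached to $\gen{t,w}$ fixes
$s$ and $yt$, so it induces a $3$-cycle on $0,3,4$. These $3$-cycles generate
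$\operatorname{Alt}(5)$. Modulo $Z$, we have $s=p_1p_2$, $t=p_3p_4$, and
$ytw=p_2p_3$. Take $\alpha$ to induce $(1\,2\,3)$, and $\beta$ to induce
$(1\,3)(2\,4)$.
\end{proof}

\begin{lemma}\label{L:cases}
Exactly one of $Q$ and $Q^*$ is active. Moreover, the following hold.
\begin{enumerate}
\item[(a)] If $\ol W=GL(E)$, then $\F$ has no generator of type \textup{(c)}.
\item[(b)] If $\ol W=N_{GL(E)}(U)$ and $Q$ is active, then $Q_0$ is active and
$Q_0^*$ is not.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{L:active}, the first assertion holds once $\F$ contains an
automorphism of type (a) or (b).

Let $\ol W=GL(E)$, and suppose that $X$ carries a generator of type (c). We may
assume $Y=\gen{k_-,y}$ with $y\in T\tau$. The group $S_1$ is the preimage in $N$
of $O_2(C_{GL(E)}(z))$, so it is normal in $C_N(z)$. The elements $\tau$ and
$j_3$ have determinant $-1$, and they act on $E$ as transvections with center
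$Z$. So some $x\in C_N(z)$ conjugates $T\tau$ to $Tj_3$. Then $c_x(y)\in R_3U$ by
(P4), and $c_x(k_-)\in[T,j_3]=C_3$. Hence $j_1$ centralizes $c_x(Y)$, and so
normalizes $c_x(X)=c_x(Y)C_{S_1}(c_x(Y))$. But $j_1\notin S_1$, whereas
$c_x(N_S(X))\leq S_1$. So $X$ is not fully normalized. This contradiction proves
(a). As $T$ is not normal in $\F$, there is a generator of type (a) or (b).

Now let $\ol W=N_{GL(E)}(U)$. As $U$ is not normal in $\F$, there is a generator
of type (c). So $\gen{k_-,y}$ is active for $y=z_1\tau$ or for $y=i_3\tau$. Its
conjugate under $j_2$ is $\gen{k_+,w}$, where $w=j_1j_2\tau$ or
$w=i_3z_1j_1j_2\tau$, respectively. Lemma~\ref{L:A5} applies with $s=k_-$ and
$t=k_+$. Since $st=z_1$ and $ytw\in Tj_1j_2$, the automorphism $\alpha$
normalizes $U$ and moves $k_-$ out of $T$. So $T$ is not normal in the saturated
system $N_\F(U)$ over $S$, and this system has a generator by
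Corollary~\ref{C:gen}. A generator of type (c) does not normalize $U$: up to
$S$-conjugacy, it fixes $k_+$ and moves $k_-$ out of $T$. So $\F$ contains an
automorphism of type (a) or (b).

Finally, suppose in this case that $Q$ and $Q_0^*$ are both active. Apply
Lemma~\ref{L:A5} with $(s,y,t,w)=(k_-,i_3\tau,i_3,j_3)$. Then $\beta$ fixes
$k_+\in C_S(V)$, so it sends $z_1=k_+k_-$ into $k_+i_3Z=eZ$. By
\eqref{E:burnside}, $\ol W$ does not normalize $U$, a contradiction. This proves
(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:one}]
Let $\F$ and $\F^*$ be saturated systems over $S$, with no nontrivial normal
$2$-subgroup and with the same group $\ol W$. By Lemmas~\ref{L:N}
and~\ref{L:cases}, after applying automorphisms of $S$ we may assume that
$N_\F(T)=N_{\F^*}(T)$ and that $Q$ is active in both systems. By
Lemma~\ref{L:active}(b,c), the two systems have the same active members in each
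$\Q_m$. So each contains the generators of the other of type (a), and also those
of type (b) by Lemma~\ref{L:active}(a). The same holds for type (c) by
Lemma~\ref{L:cases}. Hence $\F=\F^*$ by Corollary~\ref{C:gen}. As there are two
choices for $\ol W$, there are at most two isomorphism types.

It remains to exhibit two. Embed $\widehat R$ in $SL_2(\ol{\mathbb F}_5)$, with
$c$ diagonal and $j\in SL_2(5)$. An orthogonal decomposition into three
hyperbolic planes then embeds $P$ in $Sp_6(\ol{\mathbb F}_5)/\gen{-1}$. The
$5$-Frobenius map induces $\psi$ on $P$, so $P$ lies in the group $PGSp_6(q_l)$
of fixed points of the $q_l$-Frobenius map. The $2$-part of the order of this
group is $16n^3=|P|$. Thus $S$ is a Sylow subgroup of $PGSp_6(q_l)\rtimes A$.

The involutions $z$, $z_1$, and $\tau$ are conjugate in this group, since each is
represented by an involution of $Sp_6(q_l)$ with a $2$-dimensional
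$(-1)$-eigenspace. They are also conjugate in $\F_A$. The center of a nontrivial
normal $2$-subgroup of either system would be strongly closed and would contain
$Z(S)=Z$. It would therefore contain $z_1$ and $\tau$, which do not commute. So
both systems have $O_2=1$. They are not isomorphic, because $\foc(\F_A)=P$,
whereas the other focal subgroup lies in $P\cap PSp_6(q_l)<P$. This also shows
that the second system is not reduced.
\end{proof}

\section{Extensions}\label{S:ext}

In this section $l\geq0$, and $S$ denotes an arbitrary finite $2$-group.

\subsection{From strongly closed subgroups to normal subsystems}
The next lemma uses only that $\Aut(P)$ is a $2$-group.

\begin{lemma}\label{L:normal}
Let $\F$ be a saturated fusion system over $S$ in which $P$ is strongly closed.
Then $\hyp(\F)\leq PC_S(P)$, and $\F$ has a unique normal subsystem $\F_0$ over
$P$. It is generated by $\Inn(P)$ and the $\F$-automorphisms of odd order of
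subgroups of $P$.
\end{lemma}
\begin{proof}
Put $S^*=PC_S(P)$, and let $\alpha\in\Aut_\F(X)$ have odd order. By
\S\ref{SS:quot}, some $\beta\in\Aut_\F(XP)$ of odd order induces the same map on
$XP/P$ as $\alpha$. Since $\beta$ centralizes $P$, we have
$[XP,\beta]\leq C_S(P)$. So $[X,\alpha]\leq S^*$, and $\hyp(\F)\leq S^*$.

Let $\F^*\norm\F$ be the subsystem of $2$-power index over $S^*$, and let $\F_0$
be its full subcategory on the subgroups of $P$. If $X\leq P$ is fully
$\F^*$-normalized, then $\Aut_P(X)=\Aut_{S^*}(X)$ is a Sylow subgroup of
$\Aut_{\F_0}(X)$. Also $X$ is receptive in $\F_0$, since it is receptive in
$\F^*$ and $P$ is strongly closed. Thus $\F_0$ is saturated. It inherits the
invariance and Frattini conditions from $\F^*$, so it is weakly normal in $\F$.
As $\Aut_{\F_0}(P)=\Inn(P)$, we have $O^{2'}(\F_0)=\F_0$. By
\cite[Theorem~A]{Cra11}, $O^{2'}$ of a weakly normal subsystem is normal, so
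$\F_0\norm\F$.

Since $\Aut_\F(P)$ is a $2$-group, any normal subsystem over $P$ contains
$O^2(\Aut_\F(X))$ for all $X\leq P$, by \cite[Lemma~4.1]{HL}. By Alperin's fusion
theorem, it is generated by these groups and $\Inn(P)$. This gives the remaining
assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:two}(a)]
Let $\F_0$ be as in Lemma~\ref{L:normal}. The subgroups $Z(O_2(\F_0))$ and
$\foc(\F_0)$ are strongly closed in $\F_0$ and invariant under $\Aut_\F(P)$. So
they are strongly closed in $\F$, by the Frattini condition. The first is
abelian, and the second contains $[P,P]$. Minimality of $P$ gives $O_2(\F_0)=1$
and $\foc(\F_0)=P$. Thus $\F_0$ is reduced, and it is indecomposable because
$Z(P)$ is cyclic.

If $l\geq1$, then Theorem~\ref{T:one} applies. If $l=0$, then $P$ is a Sylow
$2$-subgroup of $Co_3$. By \cite[Theorem~4.1(i)]{BGLvB}, the reduced
indecomposable systems over this group are $\F_{\Sol}(3)$ and the $2$-fusion
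system of $Co_3$.
\end{proof}

\subsection{Extensions by an arbitrary fusion system}
Put $\F_0=\F_{\Sol}(q)$ and $\Omega=\Out(\F_0)$. The system $\F_\Omega$ over
$P\rtimes\Omega$ has $O^2(\F_\Omega)=\F_0$. By the uniqueness theorem of
\cite{HL}, its subsystem of $2$-power index over $P\rtimes A$ is $\F_A$. If
$\F_0\norm\F$, then $P$ is a minimal nontrivial strongly closed subgroup of $\F$,
because its involutions are conjugate and generate it.

Let $\D$ be a saturated fusion system over $D$, and let $\chi\colon D\to\Omega$
be a homomorphism which is trivial on $\hyp(\D)$. The group
\[
S(\chi)=\{(x\chi(d),d)\mid x\in P,\ d\in D\}\leq(P\rtimes\Omega)\times D
\]
contains $P\times\hyp(\D)$, and hence contains $\hyp(\F_\Omega\times\D)$. Define
$\F(\D,\chi)$ to be the subsystem of $2$-power index in $\F_\Omega\times\D$ over
$S(\chi)$. The following theorem completes the proof of Theorem~\ref{T:two}.

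\begin{theorem}\label{T:ext}
\begin{enumerate}
\item[(a)] $\F(\D,\chi)$ contains $\F_0$ as a normal subsystem, with quotient
$\D$ and outer action $\chi$. The map $d\mapsto(\chi(d),d)$ is a section of the
quotient morphism.
\item[(b)] Let $\F$ be a saturated fusion system over $S$ with $\F_0\norm\F$, and
let $\chi\colon S/P\to\Omega$ be induced by conjugation. Then $\chi$ is trivial
on $\hyp(\F/P)$. There is an isomorphism $\F\cong\F(\F/P,\chi)$ which preserves
$\F_0$ and induces the identity on $S/P$.
\end{enumerate}
\end{theorem}
\begin{proof}
In (a), $P\times1$ is strongly closed, and the normal subsystem which it supports
by Lemma~\ref{L:normal} is $\F_0$. Let $\beta\in\Aut_\D(X)$ have odd order. Then
$\chi\beta=\chi|_X$, so $(\id,\beta)$ restricts to an automorphism of odd order
of the graph of $\chi|_X$. This automorphism lies in $\F(\D,\chi)$. As $\D$ is
generated by such maps $\beta$ and by $\Inn(D)$, the map $d\mapsto(\chi(d),d)$ is
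a morphism of fusion systems. It is a section of the projection to $\D$, and (a)
follows.

For (b), let $C$ be maximal among the strongly closed subgroups of $\F$ with
$C\cap P=1$. Thus $PC=P\times C$, and we identify $C$ with $PC/P$. We first prove
the following two statements.
\begin{enumerate}
\item[(i)] If $X\leq C$ and $\beta\in\Aut_{\F/P}(X)$ has odd order, then
$(\id_P,\beta)$ is in $\F$.
\item[(ii)] If $X\leq P$ and $\phi\in\Aut_\F(X)$ has odd order, then
$(\phi,\id_C)$ is in $\F$.
\end{enumerate}
In (i), lift $\beta$ to an $\F$-automorphism of $P\times X$ of odd order. The
lift normalizes both factors, and it centralizes $P$ by Lemma~\ref{L:P}(a). In
(ii), the map induced by $\phi$ on $XC/C$ lifts to an $\F$-automorphism
$(\phi,\beta)$ of $X\times C$ of odd order. Now apply (i) to $\beta$.

Identify $P$ with $PC/C$. By \S\ref{SS:quot}, the subgroups of $P$ have the same
automorphisms of odd order in $\F$ as in $\F/C$. So $\F_0\norm\F/C$ by
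Lemma~\ref{L:normal}. The centralizer $C_{S/C}(\F_0)$ is strongly closed in
$\F/C$ \cite[\S6]{Asc11}. It does not contain the nonabelian group $P$, so it
meets $P$ trivially. Its preimage in $S$ is therefore strongly closed and meets
$P$ trivially. By the maximality of $C$, we get $C_{S/C}(\F_0)=1$. This means
that $F^*(\F/C)=\F_0$; see \cite[\S4.2]{HL}.

By \cite[Theorem~4.3]{HL}, $\ker\chi=PC/P$ and $\F/C\cong\F_A$, where $A$ is the
image of $\chi$. Such an isomorphism preserves $\F_0$, and it commutes with the
maps to $\Omega$ because $\Omega$ is abelian. Since $C_S(P)/(C_S(P)\cap P)$ lies
in $\ker\chi$, Lemma~\ref{L:normal} gives $\hyp(\F)\leq PC$. Hence
$\hyp(\F/P)\leq PC/P=\ker\chi$.

The two quotient maps now define an injection
\[
S\longrightarrow S/C\times S/P\leq(P\rtimes\Omega)\times S/P.
\]
Its image lies in $S(\chi)$, and equals $S(\chi)$ by comparison of orders. It
identifies $\F$ with a saturated subsystem of $\G=\F_\Omega\times\F/P$. We have
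$\hyp(\G)\leq P\times C$. Each $\G$-automorphism of odd order of a subgroup of
$P\times C$ is the restriction of a pair $(\phi,\beta)$ as in (i) and (ii), and
so lies in $\F$. Thus $O^2(\G)\subseteq\F\subseteq\G$, and it follows that
$O^2(\F)=O^2(\G)$. By the uniqueness statement in \S\ref{SS:index},
$\F=\F(\F/P,\chi)$.
\end{proof}

\end{document}
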